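\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textnormal{(\roman*)},itemsep=1pt}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\E}{\mathcal E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Joint Eigenvalue Densities without Transversality\\ and Small Spectral Gaps}
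\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pair a fixed non-negative form with a random speed measure whose law is quasi-invariant under a separating family of exponential tilts. In the Gaussian case, Cai proved that the spectrum is simple, and that finitely many eigenvalues have a joint density provided a transversality condition holds. We prove that this condition is automatic, apart from a degenerate atomic case in which the conclusion can fail. For Dirichlet Liouville Brownian motion and the Liouville--Cauchy operator, with any $0<\gamma<2$, we show that the joint densities are locally bounded below on the whole ordered chamber. We also make simplicity quantitative: the $k$th logarithmic gap is less than $\eps$ with probability at most $C_\eta k^{2+\eta}\eps$, and with probability $o(\eps)$ for fixed $k$. On general bounded domains the rate $o(\eps)$ cannot be improved.
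\end{abstract}

\begingroup\small\tableofcontents\endgroup

\section{Introduction}

Cai \cite{C1} proved that the positive spectra of Dirichlet Liouville Brownian motion (LBM) and of the Liouville--Cauchy operator are almost surely simple, which answered a question in \cite{Ber}. He also obtained joint densities for their eigenvalues. Both results come from an abstract theorem \cite[Theorem~1.7]{C1}, whose density part assumes that the first-order responses of the eigenvalues are linearly independent. That hypothesis is checked separately in each model, using an identity for the square of an eigenfunction and the singularity of the speed measure.

The same mechanism has since been applied to a non-Gaussian chaos \cite{C2} and to products of LBM eigenfunctions \cite{C3}. For the first gap of LBM on a smooth domain, \cite{C4} proves inverse moment bounds on compact spectral windows, using positivity of the ground state. The range $\gamma<2$ cannot be enlarged, since the critical LBM spectrum is not discrete \cite{Wong}.

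We remove the transversality hypothesis from the abstract theorem. In the two models we then determine the null sets of the joint law, and we estimate the probability of a small gap at every index.

\subsection{Models and main results}

\paragraph{Abstract setting.}
Let $S$ be a locally compact second-countable Hausdorff space, and let $\E$ be a non-negative symmetric form on a real space $V_{\rm e}$ of functions on $S$. A finite measure $\mu$ is \emph{admissible} if $\E$, with domain $V=V_{\rm e}\cap L^2(\mu)$, is closed and densely defined in $L^2(\mu)$, and $V$ embeds compactly in $L^2(\mu)$. The associated operator $A_\mu$ has positive eigenvalues $\Lambda_1(\mu)\le\Lambda_2(\mu)\le\cdots$, with real orthonormal eigenfunctions $\phi_n$. We put $\Lambda_0=0$. For bounded Borel $f$, the \emph{tilt} $\mu_f:=e^f\mu$ is admissible and has the same form domain.

\begin{assumption}\label{a:sep}
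$\Q$ is a countable set of bounded Borel functions, with real span $\Q_\R$. The finite signed measures annihilating $\Q$ are exactly the multiples of $\rho$, where $\rho$ is zero or a probability measure.
\end{assumption}

\begin{assumption}\label{a:qi}
$\M$ is a class of admissible measures, stable under tilts by $\Q_\R$. It carries the $\sigma$-field generated by the maps $\mu\mapsto\Lambda_n(\mu_f)$, $f\in\Q_\R$. The probability measure $\PP$ on $\M$ is quasi-invariant under $\mu\mapsto\mu_f$ for each $f\in\Q_\R$.
\end{assumption}

The five standing assumptions of \cite{C1} imply these two. There $\mu_{x+f}=e^{\kappa f}\mu_x$ almost surely on an abstract Wiener space, and the eigenvalues are measurable in $x$. So the law of $\mu_x$ is quasi-invariant by the Cameron--Martin theorem. We do not require Gaussianity, nor that the directions act as multipliers on $V$.

\begin{theorem}\label{t:abs}
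Let Assumptions~\ref{a:sep} and~\ref{a:qi} hold, with $\dim L^2(\mu)=\infty$ for $\mu\in\M$.
\begin{enumerate}
\item Almost surely, the positive spectrum is simple.
\item Suppose that $\rho=0$, or that no $\mu\in\M$ has a finite set of atoms carrying $\rho$. Then the functionals $q\mapsto\int q\phi_n^2\,d\mu$, $n\ge1$, are almost surely linearly independent on $\Q$. Moreover, $(\Lambda_{n_1},\dots,\Lambda_{n_l})$ has a Lebesgue density for all $n_1<\dots<n_l$.
\item Without the proviso in \textnormal{(ii)}, the law of an eigenvalue can have an atom, even under the assumptions of \cite{C1}.
\end{enumerate}
\end{theorem}

Part (i) is Cai's result in a wider setting, and the new assertion is (ii). Its proviso holds whenever $\rho$ or the speed measures have no atoms. The form need not be Markovian or irreducible.

\paragraph{The two models.}
Fix $0<\gamma<2$. For LBM, $S=D$ is a bounded connected open subset of $\R^2$, with no boundary regularity. Here $m$ is Lebesgue measure, $L_0=-(2\pi)^{-1}\Delta$ with Dirichlet conditions, and $\kappa=\gamma$. For the Liouville--Cauchy operator, $S$ is the unit circle, $m$ is normalized Haar measure, $L_0e^{in\theta}=|n|e^{in\theta}$, and $\kappa=\gamma/2$.

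In both cases $\E$ is the form of $L_0$ in $L^2(m)$, and $h$ is the centered Gaussian field with covariance $L_0^{-1}$ (taken on mean-zero functions for the circle). The speed measure is the Gaussian multiplicative chaos $M=M_h=e^{\kappa h-\kappa^2\EE h^2/2}m$.

\begin{theorem}\label{t:pos}
In both models and for all $n_1<\dots<n_l$, the density of $(\Lambda_{n_1},\dots,\Lambda_{n_l})$ is essentially bounded below by a positive constant on each compact subset of $\{0<\lambda_1<\dots<\lambda_l\}$. In particular, the law is equivalent to Lebesgue measure on this chamber.
\end{theorem}

Write $\Delta_k:=\log(\Lambda_{k+1}/\Lambda_k)$ for the $k$th logarithmic gap.

\begin{theorem}\label{t:gap}
\leavevmode
\begin{enumerate}
\item In both models, for each $\eta>0$ there is $C=C(S,\gamma,\eta)$ such that
\[
 \PP(\Delta_k<\eps)\le Ck^{2+\eta}\eps,\qquad k\ge1,\ \eps>0.
\]
Hence, for each $\eta>0$, almost surely $\Delta_k\ge k^{-3-\eta}$ for all large $k$.
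\item In both models, $\PP(\Delta_k<\eps)=o(\eps)$ as $\eps\downarrow0$, for each $k$.
\item Fix $k$ and a positive function $\omega$ with $\omega(0+)=0$. There is a bounded simply connected domain on which LBM satisfies
\[
 \limsup_{\eps\downarrow0}\frac{\PP(\Delta_k<\eps)}{\eps\,\omega(\eps)}=\infty .
\]
\end{enumerate}
\end{theorem}

Thus neighboring levels always repel, but no rate holds for all bounded domains. In particular, the bound $O(\eps^2)$ suggested by real symmetric random matrices is false in this generality.

\begin{remark}
For $\alpha>1$, take the circle form with symbol $|n|^\alpha$ and the measure $e^{\kappa h}m$, where $h$ has covariance symbol $|n|^{-\alpha}$, $n\neq0$. The field is continuous, so this measure is admissible, and its eigenvalues are continuous in $h\in C(S)$. Theorem~\ref{t:abs} applies with the non-constant trigonometric basis functions as $\Q$ and with $\rho=m$. This gives the joint densities left open in \cite[Remark~1.10]{C1}, where the singularity argument is unavailable.
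\end{remark}

\begin{remark}
For $k=1$ on a smooth domain and a compact spectral window, \cite{C4} gives more than Theorem~\ref{t:gap}(ii), namely moments of $1/\Delta_1$ of every order below $8/\gamma^2-1$. We do not decide whether $O(\eps^2)$ holds for all $k$ on smooth domains or on the circle. We also do not prove that the joint densities are continuous, and we do not expect the power of $k$ to be optimal.
\end{remark}

\paragraph{Earlier ideas used in the proofs.}
The first-order response formula and the slicing strategy are from \cite{C1}. Privat and Sigalotti \cite{PS} spread independence of squared eigenfunctions from one good domain to generic ones along analytic paths, and we follow that plan. The codimension-two principle for crossings goes back to von Neumann and Wigner; see \cite{Tey} and, for the treatment of its degenerate cases on manifolds, \cite{GK}. Our task is to carry out both steps for an arbitrary form, without unique continuation or explicit examples. Prescribing eigenvalues by degeneration is in the spirit of \cite{CdV}. Concavity of $\sum_{i\le k}\log\Lambda_i$ under tilts was observed in \cite{C4}, and used there in an integration by parts for the first gap. We combine it with an off-diagonal term of the Hessian and a deterministic lower bound on the response.

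Section~\ref{s:prep} contains the perturbation and slicing lemmas. Sections~\ref{s:cross} and~\ref{s:dens} prove Theorem~\ref{t:abs}. Section~\ref{s:pos} proves Theorem~\ref{t:pos}, and Section~\ref{s:gap} proves Theorem~\ref{t:gap}.

\section{Functional-analytic preparation and random slices}\label{s:prep}

In the lemmas and propositions of Sections~\ref{s:prep}--\ref{s:dens}, $L^2(\mu)$ may have finite dimension. Missing eigenvalues are then set to $+\infty$ and ignored.

\subsection{Perturbation on the form domain}

Fix an admissible $\mu$, and put $d=\dim\ker A_\mu$. Give $V$ an equivalent Hilbert norm whose square is $\E$ plus a compact non-negative form, for example $\E+\|\cdot\|_{L^2(\mu)}^2$. Then $\E$ is represented by $I-C_0$, where $C_0\ge0$ is compact. For $w\in L^\infty(\mu)$, define a compact operator $B_w$ on $V$ by
\[
 \ip{B_wu}{v}_V=\int uvw\,d\mu .
\]
The unit ball of $V$ is relatively compact in $L^2(\mu)$, so
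\begin{equation}\label{e:bdd}
 w_j\to w\text{ boundedly in $\mu$-measure}\quad\Longrightarrow\quad\|B_{w_j}-B_w\|\to0 .
\end{equation}
Since $\Lambda_n(\mu_f)$ is the $(d+n)$th min--max value of $\E(u,u)/\int u^2e^f d\mu$,
\begin{equation}\label{e:lip}
 |\log\Lambda_n(\mu_f)-\log\Lambda_n(\mu_g)|\le\|f-g\|_\infty .
\end{equation}
With $B=B_{e^f}$, the numbers $(1+\Lambda_n(\mu_f))^{-1}$ are the eigenvalues in $(0,1)$ of the compact self-adjoint operator
\begin{equation}\label{e:T}
 (I-C_0+B)^{-1/2}B\,(I-C_0+B)^{-1/2}.
\end{equation}
This operator is analytic in $B$ wherever $I-C_0+B$ is coercive, so standard perturbation theory \cite{Kato} applies.

Let $\Lambda>0$ have multiplicity $r$, with orthonormal eigenfunctions $u_1,\dots,u_r$. For small $f$, project these onto the spectral subspace of the perturbed cluster and orthonormalize in $L^2(\mu_f)$. The resulting $u_i(f)\in V$ are analytic functions of $B_{e^f}$. The matrix $\mathsf M(f)=(\E(u_i(f),u_j(f)))_{i,j}$ has the cluster as its spectrum, and $\mathsf M(f+c)=e^{-c}\mathsf M(f)$ for small constants $c$. Differentiating, with the eigenvalue equation and orthonormality, recovers the response formula of \cite{C1}:
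\begin{equation}\label{e:resp}
 D\mathsf M(0)g=-\Lambda\Big(\int g\,u_iu_j\,d\mu\Big)_{i,j}.
\end{equation}
The matrix in parentheses is the \emph{compression} of $g$.

We shall argue with all bounded directions and then return to $\Q$. Call a scalar real-analytic germ $\Phi$ at $0\in L^\infty(\mu)$ \emph{normal} if each $D^k\Phi(0)$ is weak$^*$ continuous in each argument separately.

\begin{lemma}\label{l:normal}
\leavevmode
\begin{enumerate}
\item The space $\Q_\R+\R\one$ is weak$^*$ dense in $L^\infty(\mu)$.
\item For bounded $g_1,\dots,g_l$, any scalar analytic function of $B_{g_1e^f},\dots,B_{g_le^f}$ is normal.
\item Let $\Phi$ be a non-zero normal germ whose zero set is invariant under adding small constants. Then some $q\in\Q_\R$ satisfies $\Phi(tq)\ne0$ for all small $t\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
An integrable density annihilating $\Q$ and $\one$ defines a multiple of $\rho$ with total mass zero, so it vanishes. This proves (i).

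As a function of one argument $f_1$, the derivative in (ii) is a finite sum of terms $\operatorname{Tr}(TB_{af_1})$, with $T$ of trace class and $a$ bounded. Write $T=\sum s_jv_j\otimes v_j'$ with unit vectors and $\sum|s_j|<\infty$. The term is then the integral of $f_1$ against $a\sum s_jv_jv_j'\in L^1(\mu)$.

For (iii), take a non-zero Taylor coefficient and use (i) on its arguments one at a time. The coefficient is non-zero on $\Q_\R+\R\one$. So $\Phi$ is a non-zero germ on some line $\R(q+c)$, and hence on $\R q$.
\end{proof}

\subsection{Null sets along slices}

A \emph{slice} is the span of finitely many elements of $\Q$.

\begin{lemma}\label{l:slice}
Let $\B\subset\M$ be measurable. Suppose that each $\mu\in\B$ has a slice $Y$ in which $\{f\in Y:\mu_f\in\B\}$ is Lebesgue-null near $0$. Then $\PP(\B)=0$.
\end{lemma}

\begin{proof}
For a finite tuple $q$ from $\Q$, the map $(t,\mu)\mapsto\mu_{t\cdot q}$ is jointly measurable by \eqref{e:lip}. Hence the set $\B_{q,j}$ of $\mu\in\B$ with $\int_{|t|<1/j}\one_\B(\mu_{t\cdot q})\,dt=0$ is measurable. These countably many sets cover $\B$. For any $\mu$, the set $\{t:\mu_{t\cdot q}\in\B_{q,j}\}$ is null near each of its points, so it is null. By Fubini's theorem, $\PP(\mu_{t\cdot q}\in\B_{q,j})=0$ for some $t$. Quasi-invariance gives $\PP(\B_{q,j})=0$.
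\end{proof}

Almost-sure statements can also be applied near one deterministic $\mu$. Enumerate $\Q=\{q_j\}$ and put
\begin{equation}\label{e:aux}
 \Xi=\sum_ja_j\xi_jq_j,\qquad a_j>0,\quad\sum_ja_j\|q_j\|_\infty<\infty,
\end{equation}
with independent standard Gaussians $\xi_j$. The law of $\mu_\Xi$ satisfies Assumption~\ref{a:qi}, and $\|\Xi\|_\infty$ is arbitrarily small with positive probability. We may first add any bounded function to $\Q$, since Assumption~\ref{a:sep} persists, possibly with $\rho$ replaced by zero.

\section{Almost-sure simplicity and absence of crossings}\label{s:cross}

\subsection{Final proof of Theorem~\ref{t:abs}(i)}

For an eigenvalue of multiplicity $r$, let $\mathcal A$ be the space of traceless parts of compressions of bounded functions. By Lemma~\ref{l:normal}(i), $\mathcal A$ is already spanned by those of elements of $\Q$. The space of all compressions is spanned by the matrices $cc^\top$, with $c$ in the essential range of $(u_1,\dots,u_r)$. That range spans $\R^r$, so
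\begin{equation}\label{e:rank}
 \dim\mathcal A\ge r-1 .
\end{equation}

Suppose that a cluster with $r\ge2$ begins at the label $n$. Then some $q\in\Q$ has a non-scalar compression. The one-sided derivatives of $t\mapsto\Lambda_n(\mu_{tq})$ at zero are the two extreme eigenvalues of $D\mathsf M(0)q$, so they differ. But by \eqref{e:lip} this function is differentiable almost everywhere, for every $\mu$. By Lemma~\ref{l:slice}, non-differentiability at zero has probability zero for each of the countably many pairs $(n,q)$. The argument also covers finite-dimensional $L^2(\mu)$.\qed

\subsection{Crossings in the irreducible case}

A Borel set $U$ is \emph{invariant} if multiplication by $\one_U$ commutes with the resolvent of $A_\mu$. Equivalently, $\one_UV\subset V$ and $\E(\one_Uu,\one_{U^c}v)=0$ for $u,v\in V$. Invariance is therefore unaffected by tilts. We call $\mu$ \emph{irreducible} if every invariant set is null or conull.

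\begin{lemma}\label{l:codim}
Let $\mu$ be irreducible, and let $\Lambda>0$ have multiplicity $r\ge2$. There are a ball $\OO\subset L^\infty(\mu)$ about $0$ and a slice $Y_0$ with the following property. For each slice $Y\supset Y_0$, the set $\{f\in\OO\cap Y:\mathsf M(f)\text{ is scalar}\}$ has zero Hausdorff measure in dimension $\dim Y-1$.
\end{lemma}

\begin{proof}
If $\dim\mathcal A\ge2$, two entries of the traceless part of $\mathsf M$ have independent differentials along two elements of $\Q$, throughout a ball $\OO$. The implicit function theorem gives the claim.

By \eqref{e:rank}, the remaining case is $r=2$ and $\dim\mathcal A=1$. Write the traceless part of $\mathsf M$ as $\left(\begin{smallmatrix}a&b\\b&-a\end{smallmatrix}\right)$. After rotating the basis, choose $q_0\in\Q$ with $Da(0)q_0\ne0$. Near zero, $\Sigma=\{a=0\}$ is an analytic graph over a ball in a closed hyperplane. Define $\tau$ and $\Phi$ by
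\[
 a(f+\tau(f)q_0)=0,\qquad\Phi(f)=b(f+\tau(f)q_0).
\]
The germs $a$ and $b$ are normal. Each Taylor coefficient of $\Phi$ is a linear combination of products of their coefficients, in which every argument occurs once. So $\Phi$ is normal, and its zero set is invariant under adding small constants.

If $\Phi\not\equiv0$, let $Y_0$ contain $q_0$ and the direction given by Lemma~\ref{l:normal}(iii). Then $b$ is a non-zero analytic function on the connected hypersurface $\Sigma\cap Y$, and the claim follows. We show that $\Phi\equiv0$ contradicts irreducibility.

\emph{Disjoint supports.}
Suppose that $\Phi\equiv0$. At each $f\in\Sigma$ the cluster is then a double eigenvalue $\lambda(f)$. The traceless part of $D\mathsf M(f)$ vanishes on $T_f\Sigma$, so the space $\mathcal A$ at $\mu_f$ has dimension one. Shrink $\Sigma$ so that the compression of $q_0$ stays non-scalar. Its normalized eigenvectors $u(f),v(f)$ are analytic on $\Sigma$, and they diagonalize every compression. Hence
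\[
 u(f)v(f)=0\ \text{ a.e.},\qquad
 T_f\Sigma=\Big\{g:\int g\,(u(f)^2-v(f)^2)\,d\mu_f=0\Big\}.
\]

\emph{A maximal support.}
Expanding in power series, an analytic curve $t\mapsto u_t\in L^2(\mu)$ on an interval has a version that is analytic in $t$ at almost every point of $S$. So for each fixed $s$ and almost every $t$,
\begin{equation}\label{e:supp}
 \{u_s\ne0\}\cup\{\dot u_s\ne0\}\subset\{u_t\ne0\}\quad\text{up to a null set}.
\end{equation}
The function $\sigma(f)=\mu(u(f)\ne0)$ is lower semicontinuous on $\Sigma$. Applying \eqref{e:supp} along segments of the chart shows that the open sets $\{\sigma>\sup\sigma-1/j\}$ are dense. By Baire's theorem, $\sigma$ attains its maximum. Re-center at a maximizer, so that it becomes $f=0$, and put $U=\{u\ne0\}$. By \eqref{e:supp} and maximality, every derivative of $u(f)$ at $0$ along $\Sigma$ vanishes off $U$.

\emph{Invariance.}
Let $g$ be bounded and vanish off $U$, with $\int gu^2d\mu=0$. Then $g\in T_0\Sigma$, and $\dot\lambda=0$ in the direction $g$. The differentiated eigenvalue equation is
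\[
 (A_\mu-\lambda)\dot u=\lambda gu .
\]
Let $R$ be the reduced resolvent at $\lambda$, which vanishes on $\operatorname{span}\{u,v\}$. Since $\dot u\in L^2(U)$ and $v=0$ on $U$,
\[
 \lambda R(gu)=\dot u-\ip{\dot u}{u}_{L^2(\mu)}u\in L^2(U).
\]
These functions $gu$, together with $u$, span a dense subspace of $L^2(U)$. So the self-adjoint operator $R$ preserves $L^2(U)$ and commutes with $\one_U$. As $A_\mu$ is a function of $R$, the set $U$ is invariant. It is not null because $u\neq0$, and not conull because $v\neq0$. This is the contradiction.
\end{proof}

\begin{proposition}\label{p:line}
Suppose that every $\mu\in\M$ is irreducible, and let $g\in\Q$. Almost surely, $\mu_{tg}$ has simple positive spectrum for all $t\in\R$ simultaneously.
\end{proposition}

\begin{proof}
Fix integers $n,j\ge1$ and $r\ge2$, and consider the condition
\begin{equation}\label{e:coll}
 \Lambda_{n-1}+1/j\le\Lambda_n=\Lambda_{n+r-1}\le\Lambda_{n+r}-1/j .
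\end{equation}
Let $\B$ be the set of $\mu$ such that $\mu_{tg}$ satisfies \eqref{e:coll} for some $|t|\le j$. It is measurable by continuity in $t$, and it suffices to show that $\PP(\B)=0$.

Fix $\mu\in\B$, and let $\mathcal C$ be the closed set of $f$ for which $\mu_f$ satisfies \eqref{e:coll}. Cover the compact set $\mathcal C\cap[-j,j]g$ by finitely many balls from Lemma~\ref{l:codim}. Let $Y$ be a slice containing $g$ and all the corresponding slices. Near the segment $[-j,j]g$, the set $\mathcal C\cap Y$ has zero $(\dim Y-1)$-dimensional measure. Its translates along $\R g$ thus fill a Lebesgue-null subset of $Y$. This subset contains every small $f\in Y$ with $\mu_f\in\B$, so Lemma~\ref{l:slice} applies.
\end{proof}

\section{Joint eigenvalue densities without transversality}\label{s:dens}

Fix an admissible $\mu$ with at least $N$ positive eigenvalues, and let
\[
 \U_N=\{f\in L^\infty(\mu):\Lambda_1(\mu_f)<\dots<\Lambda_{N+1}(\mu_f)\}.
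\]
On this open set, the probability measures $\nu_i(f)=\phi_i(\mu_f)^2\mu_f$, $i\le N$, are analytic in $f$ and unchanged by adding constants to $f$. By \eqref{e:resp}, the differential of $\log\Lambda_i$ is $-\nu_i$. Call $f\in\U_N$ \emph{$N$-regular} if $\nu_1(f),\dots,\nu_N(f)$ are linearly independent. We first find one regular point, and then show that regular points are dense in $\U_N$.

\subsection{Existence of a regular tilt}

A \emph{weight} is a function bounded above and below by positive constants.

\begin{lemma}\label{l:insert}
Let $g_j\ge0$ be bounded functions with $\|B_{g_j}\|\to1$ and $B_{g_j}\to0$ strongly. Let $w$ be a weight with $\Lambda_{N-1}(w\mu)<\lambda<\Lambda_N(w\mu)$, and put $w_j=w+g_j/\lambda$. Then
\[
 \Lambda_i(w_j\mu)\to\Lambda_i(w\mu)\quad(i<N),\qquad\Lambda_N(w_j\mu)\to\lambda .
\]
If the second largest eigenvalue of $B_{g_j}$ tends to zero, then also $\Lambda_{N+1}(w_j\mu)\to\Lambda_N(w\mu)$.
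\end{lemma}

\begin{proof}
Let $s>0$ be different from $\lambda$ and from the eigenvalues for $w\mu$. Put $C=C_0+sB_w$ and $B=(s/\lambda)B_{g_j}$. The number of eigenvalues for $w_j\mu$ below $s$, zero modes included, is the number of eigenvalues of $C+B$ above $1$. The non-zero eigenvalues of $C+B$ are those of
\[
 \begin{pmatrix}C&C^{1/2}B^{1/2}\\B^{1/2}C^{1/2}&B\end{pmatrix}.
\]
The off-diagonal blocks tend to zero in norm, because $C$ is compact and $B\to0$ strongly. Compare the count with that for $w\mu$ when $j$ is large. It is the same if $s<\lambda$, and larger by at least one if $s>\lambda$. Under the additional hypothesis it is larger by exactly one.
\end{proof}

\begin{lemma}\label{l:one}
There is an $N$-regular point.
\end{lemma}

\begin{proof}
\emph{A criterion.}
It suffices to find a smooth family $f_t\in L^\infty(\mu)$, indexed by a cube $|t-t^0|_\infty\le r$ in $\R^N$, such that
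\begin{equation}\label{e:crit}
 |\log\Lambda_i(\mu_{f_t})-t_i|\le r/3,\qquad i\le N .
\end{equation}
Indeed, by almost-sure simplicity and Fubini's theorem, there is a realization of \eqref{e:aux} with $\|\Xi\|_\infty\le r/3$ and $f_t+\Xi\in\U_N$ for almost every $t$. The Lipschitz map $t\mapsto(\log\Lambda_i(\mu_{f_t+\Xi}))_{i\le N}$ is within $2r/3$ of the identity. By Brouwer's theorem, its image contains a cube. By the area formula, its Jacobian is non-zero on a set of positive measure. For almost every $t$ in this set, $f_t+\Xi$ is regular.

Let $(e_l)$ be an orthonormal basis of $V$. We distinguish two cases.

\emph{Case 1: $\sum_le_l(x)^2<\infty$ almost everywhere.}
Put $k_x=\sum_le_l(x)e_l\in V$, so that $u(x)=\ip{u}{k_x}_V$ almost everywhere for each $u\in V$. The essential range of $x\mapsto k_x$ has dense span. Choose linearly independent $k_1,\dots,k_{d+N}$ in this range, such that the first $d$ give a basis of the dual of $\ker A_\mu$. Then $\E(u,u)+\sum_{l\le d}\ip{u}{k_l}^2$ is coercive. For $0\le t_1\le\dots\le t_N$, put
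\[
 \beta_t(u)=\sum_{l\le d}\ip{u}{k_l}^2+\sum_{i\le N}e^{-t_i}\ip{u}{k_{d+i}}^2 .
\]
On the orthogonal complement of $k_1,\dots,k_{d+i-1}$ we have $\beta_t\le Ce^{-t_i}\E$. On the span of the first $d+i$ vectors of a system dual to $(k_l)$ we have $\beta_t\ge C^{-1}e^{-t_i}\E$. Here $C>1$ does not depend on $t$. So the logarithm of the $(d+i)$th min--max value of $\E/\beta_t$ is within $\log C$ of $t_i$.

Take a cube of radius $r=6\log C$ inside this cone of parameters. With $U_l=\{x:\|k_x-k_l\|_V<\delta\}$, let
\[
 e^{f_t}=\delta+\sum_{l\le d}\frac{\one_{U_l}}{\mu(U_l)}+\sum_{i\le N}e^{-t_i}\frac{\one_{U_{d+i}}}{\mu(U_{d+i})} .
\]
As $\delta\downarrow0$, the form of $B_{e^{f_t}}$ tends to $\beta_t$ in norm, uniformly on the cube. By continuity of \eqref{e:T}, condition \eqref{e:crit} holds for small $\delta$.

\emph{Case 2: the series diverges on a set of positive measure.}
Given $j$, for some $J$ the essential range of $(e_1,\dots,e_J)$ contains a point $c\ne0$ with $\sum_{l\le j}c_l^2\le|c|^2/j$. Let $U$ be the preimage of a small ball about $c$. Testing on $\sum_lc_le_l$ gives $\|B_{\one_U}\|\ge\mu(U)|c|^2/2$, while $\int_Ue_l^2\,d\mu\le2\mu(U)|c|^2/j$ for $l\le j$. Thus $g_j=\one_U/\|B_{\one_U}\|$ satisfies $\ip{B_{g_j}e_l}{e_l}\le4/j$ for $l\le j$. The non-negative operators $B_{g_j}$ have norm one, and so they tend to zero strongly.

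Now argue by induction on $N$, the case $N=0$ being empty. Near an $(N-1)$-regular point, the inverse function theorem gives smooth weights $w_{t'}$, where $t'=(t_1,\dots,t_{N-1})$, with $\log\Lambda_i(w_{t'}\mu)=t_i$ for $i<N$. Choose a small cube on which $e^{t_N}$ lies strictly between $\Lambda_{N-1}(w_{t'}\mu)$ and $\Lambda_N(w_{t'}\mu)$. Put $e^{f_t}=w_{t'}+e^{-t_N}g_j$. By Lemma~\ref{l:insert}, $\log\Lambda_i(\mu_{f_t})\to t_i$ as $j\to\infty$, for $i\le N$. The convergence is uniform, since \eqref{e:lip} makes these functions Lipschitz uniformly in $j$. So \eqref{e:crit} holds for large $j$.
\end{proof}

\subsection{Density of regular tilts}

\begin{proposition}\label{p:dense}
If $0\in\U_N$, there are $N$-regular points arbitrarily close to $0$.
\end{proposition}

\begin{proof}
First let $\mu$ be irreducible, and take a regular point $g$ from Lemma~\ref{l:one}. Choose bounded $g_1,\dots,g_N$ such that $J(f)=\det(\int g_a\,d\nu_i(f))_{a,i}$ is non-zero at $f=g$. Add $g$ to $\Q$, and apply Proposition~\ref{p:line} to the law of $\mu_\Xi$. This gives arbitrarily small $\Xi$ such that $\Xi+tg\in\U_N$ for all $t$, and $J(\Xi+g)\ne0$. The function $t\mapsto J(\Xi+tg)$ is analytic on $\R$ and not identically zero. It is therefore non-zero at arbitrarily small $t$.

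In general, invariant sets form a $\sigma$-field modulo null sets. For $i\le N$, let $U_i$ be the smallest invariant set carrying $\phi_i$. If $U\subset U_i$ is invariant, simplicity forces $\one_U\phi_i$ to be $0$ or $\phi_i$. Hence the part of the form on $U_i$ is irreducible, and any two of the $U_i$ coincide or are disjoint. The eigenfunctions among $\phi_1,\dots,\phi_N$ carried by one such set belong to the lowest positive eigenvalues of that part. Those eigenvalues are simple, and depend only on the tilt on that set. Apply the irreducible case on each set separately. Small tilts preserve the ordering, and measures on disjoint sets cannot cancel, so the combined tilt is regular.
\end{proof}

\begin{lemma}\label{l:rho}
Let $0\in\U_N$, and suppose that $\rho\ne0$ is not carried by finitely many atoms of $\mu$. Then $\nu_1(f),\dots,\nu_N(f),\rho$ are linearly independent for some arbitrarily small $f$.
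\end{lemma}

\begin{proof}
Take a small regular $f$. If $\rho\not\ll\mu$, there is nothing more to prove. Otherwise $\rho$ is not finitely supported, so it charges infinitely many disjoint sets. Hence there are sets $U$ with $\rho(U)>0$ and $\mu(U)$ arbitrarily small.

Put $f_s=f-s\one_U$ for $s\ge0$. By \eqref{e:bdd}, $B_{e^{f_s}}$ is close to $B_{e^f}$, uniformly in $s$, once $\mu(U)$ is small. Then $f_s\in\U_N$ for all $s\ge0$, and the first $N$ eigenfunctions are uniformly close in $V$ to those at $f$. So $\nu_i(f_s)$ is uniformly close to $\nu_i(f)$ in total variation. It follows that
\[
 \Big\|\sum_ia_i\nu_i(f_s)\Big\|_{\rm TV}\ge c|a|,\qquad\nu_i(f_s)(U)\le Ce^{-s},
\]
with $c>0$ and $C$ independent of $s$. A relation $\rho=\sum a_i\nu_i(f_s)$ would force $\rho(U)\le C'e^{-s}$. So the $N+1$ measures are independent for large $s$. A determinant witnessing this is analytic in $s$, and is therefore non-zero at arbitrarily small $s$.
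\end{proof}

\subsection{Final proof of Theorem~\ref{t:abs}(ii) and (iii)}

Fix $N$ and a measure $\mu\in\M$ with simple positive spectrum. Let $\OO\subset\U_N$ be a ball about $0$. By Proposition~\ref{p:dense} and Lemma~\ref{l:rho}, the measures $\nu_1,\dots,\nu_N$, together with $\rho$ if it is non-zero, are independent at some point of $\OO$. Let $J$ be a determinant of their integrals against bounded test functions that is non-zero at this point.

The function $J$ is analytic on $\OO$, so its germ at $0$ is non-zero. It is invariant under adding constants. It is normal, because $\int g\,d\nu_i(f)=\ip{B_{ge^f}\phi_i}{\phi_i}_V$. Lemma~\ref{l:normal}(iii) therefore gives $f_0\in\Q_\R\cap\OO$ with $J(f_0)\ne0$.

By Assumption~\ref{a:sep}, no non-trivial combination of the $\nu_i(f_0)$ annihilates $\Q$. Hence there are $q_1,\dots,q_N\in\Q$ for which $\det(\int q_a\,d\nu_i(f))_{a,i}$ is non-zero at $f_0$. Let $Y$ be a slice containing $f_0,q_1,\dots,q_N$. By analyticity, this determinant is non-zero almost everywhere on $\OO\cap Y$. So $f\mapsto(\Lambda_i(\mu_f))_{i\le N}$ is a submersion at almost every point of $\OO\cap Y$, and null sets have null preimages there.

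Now apply Lemma~\ref{l:slice} to two subsets of the event of simple spectrum, which has probability one. The first is the event that $\nu_1,\dots,\nu_N$ are dependent as functionals on $\Q$. It is measurable, since $\int q\,d\nu_i$ is a derivative of $-\log\Lambda_i$. The second is the event that $(\Lambda_1,\dots,\Lambda_N)$ lies in a given Lebesgue-null Borel set. Both have probability zero. Taking marginals proves (ii).

For (iii), let $S=\{1,2,\dots\}$, $V_{\rm e}=\ell^2$, and $\E(u,u)=\sum u(j)^2$. Put $\mu=\sum_j2^{-j}e^{\xi_j}\delta_j$, where $\xi_1=0$ and the other $\xi_j$ are independent standard Gaussians. Let $\Q$ be the rational span of the indicators of the points $j\ge2$, so that $\rho=\delta_1$. The eigenvalues are $2^je^{-\xi_j}$. They are measurable and tend to infinity almost surely, and the directions are finitely supported multipliers, so the assumptions of \cite{C1} hold. The number $2$ is always an eigenvalue, so $\PP(\Lambda_n=2)>0$ for some $n$.\qed

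\section{Positivity of the densities in the two models}\label{s:pos}

\subsection{Model inputs}

Let $H$ be the Cameron--Martin space of $h$. Put $G=G_D$, the kernel of $L_0^{-1}$, for LBM, and $G(x,y)=1-2\log|x-y|$ on the circle. Then $|G(x,y)|\le C(1+\log^+|x-y|^{-1})$. On compact subsets of $S$ we have $G=c_0\log|x-y|^{-1}+O(1)$, with $c_0=1$ and $c_0=2$ respectively. We use the following known facts.

\begin{enumerate}[label=\textnormal{(M\arabic*)}]
\item Almost surely, $M$ is admissible, has full support, and is singular with respect to $m$. It satisfies $\sup_xM(B(x,r))\le Cr^{\alpha}$ for some $\alpha>0$ and a random $C$. The kernel of $A_M$ is trivial for LBM and consists of the constants on the circle \cite[Sections~6--7]{C1}.
\item For each bounded $f\in H$, almost surely $M_{h+f}=e^{\kappa f}M_h$ \cite{Sha}.
\item There are $p>1$ and $b>\dim S$ such that $\EE M(Q)^p\le C2^{-nb}$ for all dyadic squares, or arcs, $Q$ of generation $n$ \cite[proofs of Lemma~6.10 and Proposition~7.2]{C1}. For LBM, the constant depends on $D$ only through a disk containing it. The mass of a fixed closed disk in $D$, or of the circle, has all negative moments \cite[Theorem~2.12]{RV}.
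\end{enumerate}

By (M1), $G\in L^2(M\otimes M)$. Thus $V$ is all of $H_0^1(D)$ or $H^{1/2}$. We norm it by $\E(u,u)$ or $\E(u,u)+(\int u\,dm)^2$, so that $G$ is its Green kernel. If $\iota:V\to L^2(M)$ is the trace map, then $\iota\iota^*$ has kernel $G$. Consequently, for bounded $g\ge0$, the operator $B_g$ has the same non-zero eigenvalues as the integral operator $G$ on $L^2(gM)$.

Take for $\Q$ a countable rational vector space of bounded elements of $H$. We require that it contain a uniformly dense subset of $C_0(D)$, or of the continuous mean-zero functions on the circle. We add countably many other bounded elements of $H$ when needed. With $\M$ the class of tilts of typical realizations of $M$, Assumptions~\ref{a:sep} and~\ref{a:qi} hold, and $\rho$ is $0$ or $m$.

Both models are irreducible. For LBM this holds because $A_M^{-1}$ has the strictly positive kernel $G_D$. On the circle, the indicator of an invariant set lies in $\ker A_M$, and so is constant.

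\begin{lemma}\label{l:bubble}
Let $\mu$ be a realization of $M$ as in \textnormal{(M1)}, and let $K\subset S$ be a closed disk or arc. There are $g_j$ supported in $K$ that satisfy all the hypotheses of Lemma~\ref{l:insert}, including the additional one.
\end{lemma}

\begin{proof}
Let
\[
 \alpha_*=\liminf_{r\downarrow0}\frac{\log\sup_x\mu(K\cap B(x,r))}{\log r}.
\]
By (M1) and a covering argument, $0<\alpha_*\le2$. Choose $r_j\downarrow0$ and sets $U_j=K\cap B(x_j,r_j)$ with $\mu(U_j)=r_j^{\alpha_*+o(1)}$. Let $\bar\mu_j$ be the normalized restriction of $\mu$ to $U_j$, and put $\ell_j=\log(1/r_j)$. Uniformly in $x$ and $s\ge1$,
\[
 \bar\mu_j(B(x,r_j^s))\le\exp\big(-\ell_j[(s-1)\alpha_*-(s+1)o(1)]\big).
\]
Also $|x-y|\le2r_j$ on $U_j\times U_j$. Therefore $\|G/(c_0\ell_j)-1\|_{L^2(\bar\mu_j\otimes\bar\mu_j)}\to0$.

Put $g_j=\one_{U_j}/(c_0\ell_j\mu(U_j))$. The largest eigenvalue of $B_{g_j}$ then tends to one, and the second to zero. For bounded $u\in V$ we have $\ip{B_{g_j}u}{u}\le\|u\|_\infty^2/(c_0\ell_j)$. Bounded functions are dense in $V$, so $B_{g_j}\to0$ strongly.
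\end{proof}

\subsection{Final proof of Theorem~\ref{t:pos}}

The density exists by Theorem~\ref{t:abs}. It suffices to bound below the density of $\Psi=(\log\Lambda_1,\dots,\log\Lambda_N)$ near each point $y$ with $y_1<\dots<y_N$; the general case follows by taking marginals. Choose $r>0$ so that the cube $y+[-r,r]^N$ consists of strictly increasing vectors. Fix disjoint closed disks or arcs $K_1,\dots,K_N$, and functions $q_i\in\Q$ equal to $\delta_{il}$ on $K_l$.

Fix a realization $\mu$, and let $(g_{i,j})_j$ be the sequence of Lemma~\ref{l:bubble} in $K_i$. Put $w=\delta+\sum_ie^{-y_i}g_{i,j_i}$, so that
\[
 e^{-t\cdot q}w=\delta e^{-t\cdot q}+\sum_ie^{-y_i-t_i}g_{i,j_i}.
\]
Choose $\delta$ so small that $\Lambda_1(\delta e^{-t\cdot q}\mu)>2e^{y_N+r}$ for $|t|_\infty\le r$. Then choose $j_1,\dots,j_N$ large, in this order, applying Lemma~\ref{l:insert} each time. The convergence is uniform in $t$ by \eqref{e:lip}. For $f=\log w$ we obtain
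\begin{equation}\label{e:cover}
 \sup_{|t|_\infty\le r}|\Psi(\mu_{f-t\cdot q})-y-t|_\infty<r/2 .
\end{equation}

The function $\log w$ is a bounded limit in $\mu$-measure of elements of $\Q$. For LBM this follows from Lusin's theorem. On the circle, use $\mu\perp m$ to approximate a function equal to $\log w$ $\mu$-a.e.\ and to zero $m$-a.e., and subtract the means. By \eqref{e:bdd} and \eqref{e:lip}, inequality \eqref{e:cover} therefore holds for some $f\in\Q$. As $\Q$ is countable, there is a deterministic $f\in\Q$ for which the event $\B$ that $M$ satisfies \eqref{e:cover} has positive probability.

Let $E\subset y+[-r/2,r/2]^N$ be Borel. On $\B$, Brouwer's theorem shows that the image of $[-r,r]^N$ under $t\mapsto\Psi(e^{f-t\cdot q}M)$ contains $E$. This map has a deterministic Lipschitz constant, so the preimage of $E$ has measure at least $c|E|$. By (M2) and the Cameron--Martin formula, with $v_t=(f-t\cdot q)/\kappa$,
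\[
 \PP(\Psi\in E)=\EE\Big[\one_E\big(\Psi(e^{f-t\cdot q}M)\big)\,e^{-\ip{h}{v_t}_H-\|v_t\|_H^2/2}\Big].
\]
The infimum $\Theta$ of the exponential factor over the cube is almost surely positive. Averaging over $t$ gives $\PP(\Psi\in E)\ge c(2r)^{-N}\EE[\Theta;\B]\,|E|$.\qed

\section{Small spectral gaps}\label{s:gap}

Fix $k$, and write $\Delta=\Delta_k$ and $\psi=\phi_k+i\phi_{k+1}$. Constants in this section do not depend on $k$. Recall that $d=0$ for LBM and $d=1$ on the circle.

\subsection{An inequality along one line}

Let $f$ be bounded, and suppose that $\mu_{tf}$ has simple positive spectrum for almost every $t$. Regard all spectral quantities as functions of $t$, and put
\[
 F_k(t)=d\log\mu_{tf}(S)-\sum_{i=1}^k\log\Lambda_i(\mu_{tf}).
\]
Almost everywhere $F_k'=\int f\,d\nu$, where $\nu=d\,\mu_{tf}/\mu_{tf}(S)+\nu_1+\dots+\nu_k$ has mass at most $k+1$.

\begin{lemma}\label{l:line}
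The function $F_k$ is convex. Let $\pi>0$ be locally Lipschitz, with $\pi$ and $\pi'$ rapidly decreasing. Then
\[
 \int_{\{\Delta<\eps\}}\Big|\int f\psi^2\,d\mu_{tf}\Big|^2\pi\,dt
 \le4\eps\int_{\{\Delta<\eps\}}\pi\,dF_k'+\int(\eps-\Delta)_+\Delta'\pi'\,dt .
\]
\end{lemma}

\begin{proof}
Put $f_{ij}=\int f\phi_i\phi_j\,d\mu_{tf}$. On the circle, we include the index $0$ for the normalized constant. At a parameter with simple spectrum, differentiating the eigenvalue equation gives
\[
 \dot\phi_i=-\tfrac12f_{ii}\phi_i+\sum_{j\ne i}\frac{\Lambda_i}{\Lambda_j-\Lambda_i}f_{ij}\phi_j .
\]
Together with $\int f^2\phi_i^2\,d\mu_{tf}=\sum_jf_{ij}^2$, this yields
\[
 f_{ii}'=\sum_{j\ne i}\frac{\Lambda_j+\Lambda_i}{\Lambda_j-\Lambda_i}f_{ij}^2 .
\]
Now $F_k'=\sum_{i\le k}f_{ii}$, and pairs of indices not exceeding $k$ cancel. Hence, almost everywhere,
\begin{equation}\label{e:hess}
 F_k''=\sum_{i\le k<j}\frac{\Lambda_j+\Lambda_i}{\Lambda_j-\Lambda_i}f_{ij}^2\ge\coth(\Delta/2)\,f_{k,k+1}^2\ge\frac2\Delta f_{k,k+1}^2 .
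\end{equation}
By Rellich's theorem, $F_k$ is locally a maximum of finitely many analytic functions. So the singular part of $dF_k'$ is non-negative, and $F_k$ is convex. The same holds for every index, including $F_0$.

We have $|\int f\psi^2d\mu_{tf}|^2=(\Delta')^2+4f_{k,k+1}^2$. By \eqref{e:hess}, the second term contributes at most $2\eps\int_{\{\Delta<\eps\}}\pi\,dF_k'$. For the first, integration by parts gives
\[
 \int_{\{\Delta<\eps\}}(\Delta')^2\pi\,dt=\int(\eps-\Delta)_+\,(\pi\,d\Delta'+\Delta'\pi'\,dt).
\]
Finally, $\Delta=2F_k-F_{k-1}-F_{k+1}$, so $d\Delta'\le2\,dF_k'$ as measures.
\end{proof}

\subsection{A pathwise lower bound on the response}

Let $(\theta_j,\varphi_j)$ be the positive eigenvalues of $L_0$ and real $L^2(m)$-orthonormal eigenfunctions. Take $p,b$ from (M3), and fix $0<\beta<1/2$ with $2\beta p<b-\dim S$. Put
\[
 Z=\sup_{x\in S}\int|x-y|^{-2\beta}M(dy).
\]
Then $M(S)\le CZ$ and $Z\le C\sum_n2^{2\beta n}\max_QM(Q)$, where $Q$ runs over generation $n$. By (M3), $Z\in L^p$.

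Let $K$ be a fixed closed disk in $D$, or the whole circle. Take $0<\tau<1/3$ with $1+3\tau<p$, and define
\[
 W=\big(kZ/M(K)\big)^{1+3\tau}.
\]
By H\"older's inequality and (M3), there is $p_1>1$ with
\begin{equation}\label{e:W}
 \|W\|_{L^{p_1}}\le Ck^{1+3\tau}.
\end{equation}
A tilt by $f$ changes $\log W$ by at most $4\|f\|_\infty$.

\begin{lemma}\label{l:nondeg}
Put $N_s=\sum_j\theta_j^{-s}\,|\int\varphi_j\psi^2\,dM|^2$. Almost surely, $N_{1+\beta\tau}\ge c/W$, with $c>0$ deterministic.
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda_{k+1}$. We first show that
\begin{equation}\label{e:kor}
 \Lambda\le Ck/M(K).
\end{equation}
We use the annuli theorem of Grigor'yan, Netrusov and Yau \cite[Theorem~1.1]{GNY}. For any finite non-atomic measure on $\R^2$ and any $n$, it provides $n$ annuli $\{r\le|x-a|<R\}$, each with at least a fraction $c/n$ of the mass, whose doubles $\{r/2\le|x-a|<2R\}$ are disjoint. Apply it to $M|_K$ with $n=k+2$. The standard radial cutoffs have values in $[0,1]$, disjoint supports, and uniformly bounded Dirichlet integrals. For LBM, multiply them by a fixed function in $C_c^\infty(D)$ equal to one on $K$. On the circle, use $\E(u,u)\le(2\pi)^{-1}\int_{|x|<1}|\nabla u|^2$. The min--max principle gives \eqref{e:kor}.

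Next test $\psi^2M$ against $\zeta=\bar\psi^2/|\psi|$, with $\zeta=0$ where $\psi=0$. This is a $2$-Lipschitz function of $\psi$, so its real and imaginary parts lie in $V$, with total energy at most $8\Lambda$. By Jensen's inequality,
\[
 \int\zeta\psi^2\,dM=\int|\psi|^3\,dM\ge2^{3/2}M(S)^{-1/2}.
\]
Expand $\zeta$ in the $\varphi_j$. On the circle the constant term does not contribute, because $\int\psi^2dM=0$. Cauchy--Schwarz now gives
\[
 N_1\ge\frac1{\Lambda M(S)}\ge\frac c{\Lambda Z}.
\]

For an upper bound, note that $\phi_i=\Lambda_i\int G(\cdot,y)\phi_i(y)M(dy)$. On the circle this holds up to the constant that makes the $M$-mean zero. Since $G^2\le C|x-y|^{-2\beta}$, we get $\|\psi\|_\infty^2\le C\Lambda^2Z$. The kernel of $L_0^{-1+\beta}$ is $O(|x-y|^{-2\beta})$. This follows from the Gaussian heat kernel bound for LBM, and from the Fourier series on the circle. Thus
\[
 N_{1-\beta}\le C\|\psi\|_\infty^2\,Z\int|\psi|^2dM\le C(\Lambda Z)^2 .
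\]
H\"older's inequality gives $N_1^{1+\tau}\le N_{1+\beta\tau}N_{1-\beta}^\tau$. Hence $N_{1+\beta\tau}\ge c(\Lambda Z)^{-1-3\tau}$, and \eqref{e:kor} completes the proof.
\end{proof}

\subsection{Final proof of Theorem~\ref{t:gap}(i) and (ii)}

Write $h=\sum_j\xi_j\theta_j^{-1/2}\varphi_j$ with independent standard Gaussians $\xi_j$. Put
\[
 f_j=\kappa\theta_j^{-1/2}\varphi_j,\qquad a=\beta\tau,\qquad c_j=\theta_j^{-a},\qquad X_n=\sum_{j\le n}c_j\xi_jf_j .
\]
The $f_j$ are bounded, and we include them in $\Q$.

\emph{Two Gaussian bounds.}
In both models the kernel of $e^{-tL_0}$ is $O(t^{-1}e^{-ct})$, after removing the constant mode on the circle. Integrating against $t^a\,dt$ gives
\[
 \sup_x\sum_jc_jf_j(x)^2\le C .
\]
The same heat kernel bound shows that $L_0^{-a/2}$ maps $L^s(m)$ boundedly into $L^\infty$ when $s>2/a$. The Gaussian field $L_0^{a/2}X_n$ has pointwise variance at most $C$. Therefore $\sup_n\EE\|X_n\|_\infty^s<\infty$ for every $s<\infty$.

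By (M2) and Fubini's theorem, changing finitely many $\xi_j$ tilts $M$ by the corresponding combination of the $f_j$. Let $\partial_j$ denote the derivative along the tilt by $f_j$. By Rademacher's theorem, almost surely $|\sum_{j\le n}s_j\partial_j\log W|\le4\|\sum_{j\le n}s_jf_j\|_\infty$ for all real $s_j$. Take $s_j=c_j\int f_j\,d\sigma$. For every finite signed measure $\sigma$, this gives
\begin{equation}\label{e:div}
 \Big|\sum_{j\le n}c_j(\xi_jW-\partial_jW)\int f_j\,d\sigma\Big|\le W\,\|\sigma\|_{\rm TV}\,(\|X_n\|_\infty+C).
\end{equation}

\emph{Summation over the coordinates.}
Condition on all coordinates except $\xi_j$. Then $M=e^{\xi_jf_j}\mu$ with $\mu$ fixed. By Proposition~\ref{p:line}, almost surely the spectrum is simple along this entire line. Apply Lemma~\ref{l:line} with
\[
 \pi(t)=(2\pi)^{-1/2}e^{-t^2/2}\,W(\mu_{tf_j}),
\]
and put $I_j(\eps)=\EE\int_{\{\Delta<\eps\}}\pi\,dF_k'$. We obtain
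\[
 \EE\Big[W\Big|\int f_j\psi^2dM\Big|^2;\Delta<\eps\Big]
 \le4\eps I_j(\eps)+\EE\Big[(\eps-\Delta)_+(\partial_jW-\xi_jW)\int f_j\,d(\nu_k-\nu_{k+1})\Big].
\]
Multiply by $c_j$, sum over $j\le n$, and bound the last sum by \eqref{e:div} and H\"older's inequality. Let $n\to\infty$. Since $\sum_jc_j|\int f_j\psi^2dM|^2=\kappa^2N_{1+\beta\tau}$, Lemma~\ref{l:nondeg} gives
\begin{equation}\label{e:main}
 \PP(\Delta<\eps)\le C\eps\Big(\sum_jc_jI_j(\eps)+\|W\one_{\{\Delta<\eps\}}\|_{L^{p_1}}\Big).
\end{equation}

Another integration by parts shows that
\[
 0\le I_j(\eps)\le I_j(\infty)=\EE\Big[(\xi_jW-\partial_jW)\int f_j\,d\nu\Big].
\]
As $\nu$ has mass at most $k+1$, \eqref{e:div} and \eqref{e:W} yield
\begin{equation}\label{e:sum}
 \sum_jc_jI_j(\infty)\le Ck^{2+3\tau}.
\end{equation}
Taking $3\tau\le\eta$ proves the bound in (i). The almost-sure statement follows from the Borel--Cantelli lemma, applying the bound with $\eta/2$.

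For (ii), recall that $\Delta>0$ at every point of almost every line. So $I_j(\eps)\downarrow0$ as $\eps\downarrow0$, for each $j$. By \eqref{e:sum}, \eqref{e:W} and dominated convergence, both terms in parentheses in \eqref{e:main} tend to zero.\qed

\subsection{Final proof of Theorem~\ref{t:gap}(iii)}

We shall join infinitely many disks through very narrow openings. On a finite disjoint union of domains, LBM is defined with independent fields on the components. Its spectrum is the union of their spectra.

\begin{lemma}\label{l:cont}
Let $U$ be a finite union of open disks centered on the real axis. Let $D_n\supset U$ be domains contained in the $1/n$-neighborhood of $U$. Then $\Delta_k$ for $D_n$ converges in law to $\Delta_k$ for $U$.
\end{lemma}

\begin{proof}
From each $z\in\partial U$ there is a vertical ray in the complement of $\overline U$. It lies outside $D_n$, except for an initial segment whose length tends to zero. By Beurling's estimate, $G_{D_n}(z,y)\to0$ for $y\in U$. The difference $G_{D_n}(\cdot,y)-G_U(\cdot,y)$ is the harmonic extension of these bounded boundary values. By Harnack's inequality, it tends to zero locally uniformly on $U\times U$.

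By the domain Markov property, we may write $h_{D_n}=h_U+\chi_n$ on $U$. Here $\chi_n$ is independent of $h_U$ and harmonic, with covariance $G_{D_n}-G_U$. The chaos measures satisfy
\[
 M_n=e^{\gamma\chi_n-\gamma^2\EE\chi_n^2/2}M_U\quad\text{on }U .
\]
On a compact set $K'\subset U$, this density tends uniformly to one in probability. So the eigenvalues of the Green operators compressed to $K'$ converge in probability.

The compression changes the Green operator of $D_n$ by an operator whose squared Hilbert--Schmidt norm is at most
\[
 2M_n(D_n\setminus K')\sup_x\int G_{D_n}(x,y)^2M_n(dy)\le CZ_n\,M_n(D_n\setminus K').
\]
The variables $Z_n$, defined like $Z$, are bounded in $L^p$ by (M3). Also $\EE M_n(D_n\setminus K')=|D_n\setminus K'|\to|U\setminus K'|$. The same bound holds for $U$. Letting $K'\uparrow U$ gives convergence in probability of each eigenvalue.
\end{proof}

Let $D_1$ be the unit disk and $O_0$ a larger concentric disk. Suppose that we have constructed a connected finite union $D_j$ of disks centered on the real axis, and open sets $O_0,\dots,O_{j-1}$ containing $\overline{D_j}$. Choose a disk $D'$ externally tangent to $D_j$ at its rightmost point, with closure inside all these sets. Put $U_j=D_j\cup D'$.

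Apply Theorem~\ref{t:pos} to the two independent components of $U_j$. For small $\eps$, with probability at least $c(j)\eps$, where $c(j)>0$, the following all hold:
\begin{itemize}[itemsep=0pt]
\item the first $k-1$ eigenvalues of $D_j$ are less than $1/2$;
\item $\Lambda_k(D_j)$ and $\Lambda_1(D')$ lie in $[1,2]$, and their logarithms differ by less than $\eps$;
\item all other eigenvalues exceed $3$.
\end{itemize}
On this event $\Delta_k<\eps$ for $U_j$. Since $\omega(0+)=0$, we may choose $\eps_j<1/j$ such that $U_j$ satisfies
\begin{equation}\label{e:bad}
 \PP(\Delta_k<\eps_j)>j\,\eps_j\,\omega(\eps_j).
\end{equation}

By Lemma~\ref{l:cont} and the portmanteau theorem, there is an open set $O_j\supset\overline{U_j}$ such that \eqref{e:bad} holds for every domain between $U_j$ and $O_j$. Obtain $D_{j+1}$ from $U_j$ by adding a small disk centered at the point of tangency, with closure inside $O_0,\dots,O_j$.

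The union $D=\bigcup_jD_j$ is bounded. It is simply connected, since it retracts vertically onto an interval. Finally, $U_j\subset D\subset O_j$ for every $j$, so $D$ satisfies \eqref{e:bad} for every $j$.\qed

\begin{thebibliography}{99}
\small
\bibitem{Ber} N.~Berestycki, \emph{On the spectral geometry of Liouville quantum gravity}, arXiv:2512.02538.
\bibitem{C1} C.~Cai, \emph{Response calculus for spectral simplicity and joint eigenvalue densities}, arXiv:2608.02459.
\bibitem{C2} C.~Cai, \emph{Spectral simplicity and joint eigenvalue densities for a non-Gaussian Brownian time change}, arXiv:2608.17449.
\bibitem{C3} C.~Cai, \emph{Spectral response geometry for Liouville Brownian motion}, arXiv:2611.02641.
\bibitem{C4} C.~Cai, \emph{Polarity of the first Dirichlet Liouville spectral gap}, arXiv:2611.16432.
\bibitem{CdV} Y.~Colin de Verdi\`ere, \emph{Construction de laplaciens dont une partie finie du spectre est donn\'ee}, Ann. Sci. \'Ecole Norm. Sup. 20 (1987), 599--615.
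\bibitem{GK} J.~Greilhuber and W.~Kepplinger, \emph{On Arnold's transversality conjecture for the Laplace--Beltrami operator}, arXiv:2312.16939.
\bibitem{GNY} A.~Grigor'yan, Y.~Netrusov and S.-T.~Yau, \emph{Eigenvalues of elliptic operators and geometric applications}, Surveys in Differential Geometry IX (2004), 147--217.
\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.
\bibitem{PS} Y.~Privat and M.~Sigalotti, \emph{The squares of the Laplacian-Dirichlet eigenfunctions are generically linearly independent}, ESAIM Control Optim. Calc. Var. 16 (2010), 794--805, and erratum.
\bibitem{RV} R.~Rhodes and V.~Vargas, \emph{Gaussian multiplicative chaos and applications: a review}, Probab. Surv. 11 (2014), 315--392.
\bibitem{Sha} A.~Shamov, \emph{On Gaussian multiplicative chaos}, J. Funct. Anal. 270 (2016), 3224--3261.
\bibitem{Tey} M.~Teytel, \emph{How rare are multiple eigenvalues?}, Comm. Pure Appl. Math. 52 (1999), 917--934.
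\bibitem{Wong} M.~D.~Wong, \emph{Power variations of critical Gaussian multiplicative chaos and their spectral applications}, arXiv:2609.35681.
\end{thebibliography}

\end{document}
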